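# On the Limits of Symmetry: Locally Compact Groups Acting on the Pseudo-Arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a second countable, locally compact group acts faithfully on the pseudo-arc if and only if it is totally disconnected. The action can then be chosen to fix one point and to be free and proper elsewhere. In particular, every compact metrizable zero-dimensional group acts faithfully on the pseudo-arc, which removes the solvability hypothesis from a 1985 theorem of Lewis, and so does every countable group. The proof rests on the combinatorics of walks on words, developed for the adjacent fragment of first-order logic. Finally, we show that the combinatorial model of the pseudo-arc behaves very differently: its compact groups of automorphisms have at most two elements.

**Keywords.** pseudo-arc, chainable continuum, group action, primitive generator, Zimin word

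## 1 Introduction

The symmetries of the pseudo-arc $P$ have been studied ever since Bing [4] proved that this continuum, first constructed by Knaster [12], is homogeneous. The pseudo-arc is *chainable*: it maps to an arc with arbitrarily small fibres. Since a finite group acting faithfully on an arc has at most two elements, one might expect chainable continua to have few finite groups of symmetries. However, Brechner [6] found a chainable continuum with a homeomorphism of period four, and Lewis [13] obtained homeomorphisms of $P$ of every period. Lewis went on to show that every inverse limit of a sequence of finite *solvable* groups acts faithfully on $P$ [15]. In the other direction, he proved that $\mathrm{Homeo}(P)$ contains no non-degenerate continuum [14]. (See [16] for a survey.)

These results leave the question whether every compact metrizable zero-dimensional group acts faithfully on $P$, as it does on the Menger curve [1]. To our knowledge, the question has remained open even for the alternating group $A_5$. We answer it affirmatively, and dispense with compactness as well.

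To explain the difficulty, we recall Lewis's method [13]. One forms an inverse limit of stars whose legs are permuted by the group. An equivariant bonding map sends one leg to a path $\alpha$ in the preceding star, and the other legs to the translates of $\alpha$. The limit is chainable if, up to a small error, all these translates can be traced by moving back and forth along one path from a common starting point. For a cyclic group, a slowly widening spiral will do. An arbitrary group preserves no cyclic order on the legs, and some other path is needed.

We find that path using an idea from decidable logic. In their analysis of the adjacent fragment, Bednarczyk, Kojelis and Pratt-Hartmann [3] say that one word *generates* another if the second can be read by walking back and forth over the first. They measure a word by the length of its shortest generator, so that arbitrarily long words can be controlled by a bounded amount of information. Our problem calls for long words that have a short, predictable generator however their letters are renamed, identified or blanked out. We show that the words of Zimin [19] have this property (Theorem 3.2).

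It follows that every second countable, totally disconnected, locally compact group acts freely and properly on $P$ with one point removed (Theorem 4.4). No other second countable, locally compact group acts faithfully on $P$. The exceptional point cannot be avoided either, since every self-map of $P$ has a fixed point [10].

The small errors in the construction are essential. Irwin and Solecki [11] represent $P$ as a quotient of a profinite graph, the *pre-pseudo-arc*, whose automorphisms correspond to exact walks. Using the uniqueness of primitive generators, we show that a compact group of such automorphisms has at most two elements (Theorem 5.1).

## 2 Preliminaries

Write $[m]$ for $\{1,\dots,m\}$. We take the following terminology from [3]. A function $f\colon[m]\to[k]$ is *adjacent* if consecutive values differ by at most 1. For a word $u=u_1\cdots u_k$, put $u^f=u_{f(1)}\cdots u_{f(m)}$. If $f$ is adjacent and surjective, then $u$ *generates* $u^f$. Generation is transitive. A word is *primitive* if no shorter word generates it, and every word has a primitive generator. We denote the reversal of $u$ by $u^{-1}$.

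**Theorem 2.1** ([3, 18]). *If $u$ and $v$ are primitive generators of the same word, then $v=u$ or $v=u^{-1}$.*

A *continuum* is a non-empty, compact, connected metric space. It is *chainable* if, for every $\varepsilon>0$, it has a continuous map to $[0,1]$ whose fibres have diameter at most $\varepsilon$. It is *hereditarily indecomposable* if, of any two intersecting subcontinua, one contains the other. Homeomorphism groups carry the topology of uniform convergence, and all actions are jointly continuous.

**Theorem 2.2** (Bing [5]). *Every non-degenerate, chainable, hereditarily indecomposable continuum is homeomorphic to $P$.*

**Theorem 2.3** (Lewis [14]). *The group $\mathrm{Homeo}(P)$ contains no non-degenerate continuum.*

A set $A$ lies *within $\varepsilon$ of* $B$ if every point of $A$ is at distance at most $\varepsilon$ from some point of $B$. Two sets are *$\varepsilon$-nested* if one of them lies within $\varepsilon$ of the other.

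**Lemma 2.4.** *For every $\eta>0$, there is a continuous $\kappa\colon[0,1]\to[0,1]$, fixing 0 and 1, such that $\kappa(A)$ and $\kappa(B)$ are $\eta$-nested whenever $A$ and $B$ are intersecting closed intervals.*

*Proof.* We use the classical crooked maps ([4, 5]; see also [2, Sec. 2]). There is a continuous $\kappa$, fixing 0 and 1, such that for all $s<t$ there exist $s\le s'\le t'\le t$ with $|\kappa(s')-\kappa(t)|\le\eta$ and $|\kappa(t')-\kappa(s)|\le\eta$.

Suppose the conclusion fails for $A$ and $B$. Choose $s\in A$ with $\kappa(s)$ further than $\eta$ from $\kappa(B)$, and $t\in B$ with $\kappa(t)$ further than $\eta$ from $\kappa(A)$. By symmetry, assume $s<t$. Then $s'\notin A$ and $t'\notin B$. Since $[s,t]\subseteq A\cup B$, we have $s'\in B$, whence $t'\in[s',t]\subseteq B$, a contradiction. ∎

For a non-empty countable set $\Omega$, the *star* $S(\Omega)$ is the set of points of $[0,1]^\Omega$ having at most one non-zero coordinate. It is a continuum in the product topology. We write $o$ for the zero vector, and $t\cdot\omega$ for the point whose $\omega$-coordinate is $t$ and whose other coordinates vanish. The set $\{t\cdot\omega : 0\le t\le1\}$ is the *leg* $\omega$. For finite non-empty $F\subseteq\Omega$, we regard $S(F)$ as a subset of $S(\Omega)$, and put $\|x\|_F=\max_{\omega\in F}|x_\omega|$.

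We need two observations on stars.

* **(S1)** A real function that vanishes at $o$, is continuous on each leg, and vanishes on all but finitely many legs is continuous. Indeed, it is a finite sum of continuous functions of single coordinates.
* **(S2)** A subcontinuum omitting $o$ lies in one leg, because the legs with $o$ removed are open and disjoint. A subcontinuum containing $o$ meets each leg in an initial interval, namely its projection to that leg.

Let $G$ be a second countable, totally disconnected, locally compact group. By van Dantzig's theorem [7], its compact open subgroups form a base at the identity. If $U$ is one of them, then $G/U$ is countable, and $G$ acts on it transitively with compact open stabilizers. Hence $G$ acts continuously on $S(G/U)$, by $g(t\cdot\omega)=t\cdot g\omega$. Moreover, for finite $E,F\subseteq G/U$,

$$\{g\in G : gE\cap F\neq\emptyset\}\ \text{ is compact}, \tag{1}$$

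since this set is a finite union of cosets of stabilizers.

## 3 Generators of Zimin words

Fix an alphabet with a distinguished letter $o$. For any word $w$, define the *Zimin word* $Z(w)$ by

$$Z(\text{empty word})=o,\qquad Z(wa)=Z(w)\,a\,Z(w).$$

Thus $Z(a)=oao$ and $Z(ab)=oaoboao$. The following properties are immediate by induction.

* **(Z1)** $Z(w)$ is a palindrome having $o$ in every odd position.
* **(Z2)** If $v$ is a prefix of $w$, then $Z(v)$ is a prefix of $Z(w)$.
* **(Z3)** If $w$ and $w'$ have equal length, then so do $Z(w)$ and $Z(w')$. In each position, these words carry either $o$ and $o$, or $w_i$ and $w'_i$ for some $i$.

Write $u\rightsquigarrow v$ if $v=u^f$ for an adjacent function $f$ that starts at the first position of $u$ and ends at the last. This relation is reflexive and transitive. Further, if $u\rightsquigarrow v$, then $uau\rightsquigarrow vav$, as we may perform the same walk in both copies of $u$.

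Appending a letter to $w$ more than doubles the length of $Z(w)$. If the letter is not new, however, the longer word is just a walk on the shorter one.

**Lemma 3.1.** *If $a=o$ or $a$ occurs in $w$, then $Z(w)\rightsquigarrow Z(wa)$.*

*Proof.* Let $p=Z(w)$ have length $n$, and define $\mu(i)=\min(i,\,n+1-i)$ for $i\in[n]$. This function is adjacent, and $\mu(1)=\mu(n)=1$. Since $p$ is a palindrome, $p^\mu=p$. If $a=o$, the sequence of positions

$$\mu(1),\dots,\mu(n),\ \ 1,\ \ 1,2,\dots,n$$

is a walk from 1 to $n$ that reads $p\,o\,p$, as required.

Otherwise, write $w=w'aw''$, and let $y=Z(w')$ have length $\ell$. By (Z2), $p$ begins with $yay$. In particular, $p_{\ell+1}=a$ and $\mu(\ell)=\ell$. Define $\lambda(i)=\max(i,\,\ell+1-i)$ for $i\in[n]$. This function is adjacent, with $\lambda(1)=\ell$ and $\lambda(n)=n$. It reflects the first half of the palindrome $y$ onto the second half and fixes all other positions, so $p^\lambda=p$. Now consider the sequence

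$$\mu(\lambda(n)),\dots,\mu(\lambda(1)),\ \ \ell+1,\ \ \lambda(1),\dots,\lambda(n).$$

Its first part is a walk from 1 to $\ell$ reading $p^{-1}=p$. Its last part is a walk from $\ell$ to $n$ reading $p$. The whole sequence is therefore a walk from 1 to $n$ reading $pap=Z(wa)$. ∎

For example, $Z(abb)$ is read on $Z(ab)=oaoboao$ by visiting the positions $1,2,3,4,3,2,3,4,3,2,3,4,5,6,7$.

Let $\mathrm{red}(w)$ be the word obtained from $w$ by deleting every $o$ and retaining only the first occurrence of each other letter.

**Theorem 3.2.** *For every word $w$, we have $Z(\mathrm{red}(w))\rightsquigarrow Z(w)$. Consequently, if $\mathrm{red}(w)$ is a prefix of a word $b$, then $Z(w)=Z(b)^f$ for some adjacent function $f$ with $f(1)=1$.*

*Proof.* We proceed by induction on the length of $w$, the empty word being trivial. Put $v=\mathrm{red}(w)$, suppose $Z(v)\rightsquigarrow Z(w)$, and consider $wa$. If $a=o$ or $a$ occurs in $w$, then $\mathrm{red}(wa)=v$, and $Z(v)\rightsquigarrow Z(w)\rightsquigarrow Z(wa)$ by Lemma 3.1. Otherwise, $\mathrm{red}(wa)=va$, and

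$$Z(va)=Z(v)\,a\,Z(v)\ \rightsquigarrow\ Z(w)\,a\,Z(w)=Z(wa).$$

The second statement follows by (Z2). ∎

Thus $Z(w)$ has a generator that depends only on the order in which letters first appear in $w$. The order of first appearances plays a similar role for the parameter words of Graham and Rothschild [9].

We end this section by passing from words to paths. Let $u=u_1\cdots u_m$, with $m\ge2$, be a word whose letters are points of a star, and which has the centre $o$ in every odd position. The *path of $u$* is the map on $[0,1]$ that takes the value $u_i$ at time $(i-1)/(m-1)$ and is affine in between. It starts at $o$ and remains in the star. Suppose $u^f$ is another such word, with $f$ adjacent and $f(1)=1$. If $\beta$ is the path of $u$, then the path of $u^f$ is $\beta\circ r$, where $r\colon[0,1]\to[0,1]$ is the rescaled affine interpolation of $f$. Note that $r(0)=0$.

## 4 Actions on the pseudo-arc

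For the next three lemmas, fix a second countable, totally disconnected, locally compact group $G$ and a compact open subgroup $U$, and write $\Omega=G/U$. We first construct a path in $S(\Omega)$ whose translates, viewed in finitely many coordinates, are all close to walks on one path. We then turn that path into a bonding map, and finally pass to the inverse limit.

Our path will visit only finitely many legs, and the heights it reaches must decrease slowly from leg to leg.

**Lemma 4.1.** *Let $F\subseteq\Omega$ be finite and non-empty, and let $k\ge1$. There is a finitely supported function $h\colon\Omega\to\{0,\dots,k\}$ that attains the value $k$ and satisfies $|h(g\omega)-h(g\omega')|\le1$ for all $g\in G$ and $\omega,\omega'\in F$.*

*Proof.* Make $\Omega$ into a graph by joining $g\omega$ to $g\omega'$ for all $g\in G$ and distinct $\omega,\omega'\in F$. The neighbours of a vertex $\nu$ lie in the sets $gF$ that contain $\nu$. By (1), the elements $g$ concerned form a compact set. Since stabilizers are open, they yield only finitely many sets $gF$. The graph is therefore locally finite.

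Fix a vertex $\nu_0$ and set $h(\nu)=\max(0,\,k-\mathrm{dist}(\nu,\nu_0))$, with $h=0$ outside the component of $\nu_0$. ∎

Translating a word changes the order in which its letters first appear. We restore that order by lowering some of the letters slightly, a device in the spirit of Gowers's tetris operation [8].

**Lemma 4.2.** *Let $F\subseteq\Omega$ be finite and non-empty, and let $k\ge1$. There are a finite set $E\subseteq\Omega$ and paths $\alpha\colon[0,1]\to S(E)$ and $\beta\colon[0,1]\to S(F)$, both starting at $o$, such that:*

1. *the image of $\alpha$ contains an entire leg;*
2. *for every $g\in G$, there is a continuous $r\colon[0,1]\to[0,1]$ with $r(0)=0$ and*

$$\|g\alpha(t)-\beta(r(t))\|_F\le 1/k\qquad\text{for all }t\in[0,1].$$

*Proof.* Let $F=\{\omega_1,\dots,\omega_q\}$, take $h$ from Lemma 4.1, and let $E$ be the support of $h$. For $j\in[k]$, let $v_j$ be a word listing, in any order, the points $(j/k)\cdot\nu$ such that $h(\nu)\ge j$. Let $b_j$ list the points $(j/k)\cdot\omega_1,\dots,(j/k)\cdot\omega_q$ in that order. Put

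$$w=\underbrace{v_1\cdots v_1}_{q}\ \underbrace{v_2\cdots v_2}_{q}\ \cdots\ \underbrace{v_k\cdots v_k}_{q},\qquad b=b_1b_2\cdots b_k .$$

Let $\alpha$ be the path of $Z(w)$, and $\beta$ the path of $Z(b)$. Since $h$ attains $k$, the first statement holds.

Fix $g\in G$, and write $\nu_i=g^{-1}\omega_i$. Let $m$ be the least of the numbers $h(\nu_i)$. By Lemma 4.1, each of them is $m$ or $m+1$. Form a word $w'$ by replacing the letter $(j/k)\cdot\nu$ in the $c$th copy of $v_j$ in $w$ with

$$\begin{cases}
o & \text{if }\nu\notin\{\nu_1,\dots,\nu_q\},\\[2pt]
(j/k)\cdot\omega_i & \text{if }\nu=\nu_i,\ j\le m\text{ and }c\ge i,\\[2pt]
((j-1)/k)\cdot\omega_i & \text{if }\nu=\nu_i\text{, and }j=m+1\text{ or }c<i.
\end{cases}$$

These cases are exhaustive, because $j\le h(\nu)$. If a letter $x$ is replaced by $x'$, then $\|gx-x'\|_F\le1/k$.

We claim that $\mathrm{red}(w')=b_1\cdots b_m$. Every letter of $w'$ other than $o$ has the form $(j/k)\cdot\omega_i$ with $1\le j\le m$. Conversely, take any such $j$ and $i$. Each copy of $v_j$ contains $(j/k)\cdot\nu_i$, and this letter is replaced by $(j/k)\cdot\omega_i$ exactly from the $i$th copy onwards. All other occurrences of $(j/k)\cdot\omega_i$ come from copies of $v_{j+1}$, which stand later. So the first occurrence lies in the $i$th copy of $v_j$, and the claim follows.

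By Theorem 3.2, the path of $Z(w')$ has the form $\beta\circ r$ with $r(0)=0$. By (Z3), corresponding letters of $gZ(w)$ and $Z(w')$ differ by at most $1/k$ in $\|\cdot\|_F$. Affine interpolation preserves this bound, which gives the second statement. ∎

The next lemma supplies the bonding maps. Its three conditions will secure, respectively, chainability, hereditary indecomposability and freeness.

**Lemma 4.3.** *Let $d$ be a compatible metric on $S(\Omega)$, let $\varepsilon>0$, and let $V$ be a compact open subgroup of $G$. There are a compact open subgroup $U'\subseteq V$, a continuous equivariant surjection $\varphi\colon S(G/U')\to S(\Omega)$ with $\varphi(o)=o$, and a continuous map $\rho\colon S(G/U')\to[0,1]$, such that:*

* *(i) if $\rho(x)=\rho(y)$, then $d(\varphi(x),\varphi(y))\le\varepsilon$;*
* *(ii) if $A$ and $B$ are intersecting subcontinua of $S(G/U')$, then $\varphi(A)$ and $\varphi(B)$ are $\varepsilon$-nested;*
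* *(iii) if $d(\varphi(x),o)>\varepsilon$, then the stabilizer of $x$ is contained in $V$.*

*Proof.* By compactness, choose a finite non-empty $F\subseteq\Omega$ and $k\ge1$ such that, for all $x,y\in S(\Omega)$,

$$\|x-y\|_F\le3/k\quad\Longrightarrow\quad d(x,y)\le\varepsilon. \tag{2}$$

Take $E$, $\alpha$ and $\beta$ from Lemma 4.2.

**Stage 1: the subgroup.** The set $C=\{g\in G: gE\cap F\ne\emptyset\}$ is compact by (1). It meets only finitely many cosets $Vg$, so there are only finitely many subgroups $g^{-1}Vg$ with $g\in C$. Let $U'$ be the intersection of these subgroups with $V$ and with the stabilizers of all elements of $E$. Then $U'$ is compact and open. Since $CU'=C$, the set $C$ is a union of finitely many cosets in $G/U'$.

For $c=gU'$, put $\alpha_c=g\alpha$. This is well defined, as $U'$ fixes $S(E)$ pointwise. If $c\subseteq C$, let $r_c$ be a function supplied by Lemma 4.2 for some $g\in c$. For every other coset, $\alpha_c$ vanishes in all coordinates from $F$, and we let $r_c$ be identically zero. In both cases,

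$$\|\alpha_c(t)-\beta(r_c(t))\|_F\le1/k\qquad\text{for all }t\in[0,1]. \tag{3}$$

**Stage 2: the maps.** Choose $\theta>0$ such that $|s-t|\le\theta$ implies $\|\beta(s)-\beta(t)\|_F\le1/k$. Only finitely many of the $r_c$ are non-zero, so there is an $\eta>0$ such that $|s-t|\le\eta$ implies $|r_c(s)-r_c(t)|\le\theta$ for all $c$. Take $\kappa$ from Lemma 2.4 for this $\eta$, and define

$$\varphi(t\cdot c)=\alpha_c(\kappa(t)),\qquad \rho(t\cdot c)=r_c(\kappa(t)).$$

These definitions are consistent at $t=0$, where they give $\varphi(o)=o$ and $\rho(o)=0$.

The map $\rho$ is continuous by (S1). The $\omega$-coordinate of $\varphi$ vanishes on the leg $gU'$ unless $\omega\in gE$, and by (1) this happens for only finitely many legs. Hence $\varphi$ is also continuous. It is equivariant because $\alpha_{gc}=g\alpha_c$. Its image contains an entire leg and $G$ permutes the legs transitively, so it is surjective. From (2), (3) and the choice of $\theta$, we obtain

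$$|\rho(x)-\rho(y)|\le\theta\quad\Longrightarrow\quad d(\varphi(x),\varphi(y))\le\varepsilon. \tag{4}$$

**Stage 3: verification.** Condition (i) follows from (4).

For (ii), it suffices by (4) to show that the intervals $\rho(A)$ and $\rho(B)$ are $\theta$-nested. If $A$ and $B$ both contain $o$, then both intervals have left endpoint 0, and one contains the other. So assume $o\notin B$. By (S2), $B$ is an interval in some leg, and the intersection $A'$ of $A$ with that leg is an interval meeting $B$. By the choice of $\kappa$ and $\eta$, the sets $\rho(A')$ and $\rho(B)$ are $\theta$-nested.

If $o\notin A$, then $A=A'$, and we are done. We are also done if $\rho(B)$ lies within $\theta$ of $\rho(A')$. In the remaining case, $o\in A'$ and $\rho(A')$ lies within $\theta$ of $\rho(B)$. Then $\rho(A)=[0,t]$ and $\rho(B)=[s,t']$ with $s\le\theta$. If $t'\le t$, then $\rho(B)\subseteq\rho(A)$. Otherwise, $\rho(A)$ lies within $\theta$ of $\rho(B)$. This proves (ii).

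For (iii), suppose $d(\varphi(x),o)>\varepsilon$. By (2), $\|\varphi(x)\|_F>0$. Hence $x=t\cdot gU'$ for some $t>0$ and $g\in C$. The stabilizer of $x$ is $gU'g^{-1}$, which is contained in $V$ by Stage 1. ∎

We can now prove the main result. Recall that an action is *proper* if, for every compact set $K$, the set of $g$ with $gK\cap K\ne\emptyset$ has compact closure.

**Theorem 4.4.** *For a second countable, locally compact group $G$, the following are equivalent:*

* *(a) $G$ is totally disconnected;*
* *(b) $G$ acts faithfully on the pseudo-arc;*
* *(c) $G$ is topologically isomorphic to a closed subgroup of $\mathrm{Homeo}(P)$ that fixes a point and acts freely and properly on the complement of that point.*

*Proof.* Clearly (c) implies (b).

Assume (b), so that there is a continuous injection of $G$ into $\mathrm{Homeo}(P)$. By Theorem 2.3, $G$ contains no non-degenerate continuum. Its compact subsets are therefore totally disconnected, and hence zero-dimensional. Being locally compact, $G$ has a base of clopen sets, and (a) follows.

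Now assume (a). Fix a decreasing base $V_0\supseteq V_1\supseteq\cdots$ at the identity, consisting of compact open subgroups. We construct compact open subgroups $U_n\subseteq V_n$, stars $S_n=S(G/U_n)$ and maps $\varphi_n\colon S_{n+1}\to S_n$, starting from $U_0=V_0$. Give each $S_n$ a compatible metric $e_n\le1$. Once $S_n$ has been constructed, put

$$d_n(x,y)=\sum_{i\le n}2^{-i}e_i(x_i,y_i),$$

where $x_i$ and $y_i$ are the images of $x,y\in S_n$ in $S_i$. This is a compatible metric on $S_n$. Apply Lemma 4.3 with $U_n$, $d_n$, $2^{-n}$ and $V_{n+1}$ in the roles of $U$, $d$, $\varepsilon$ and $V$, and call the results $U_{n+1}$, $\varphi_n$ and $\rho_n$.

Let $X$ be the inverse limit, consisting of the sequences $x=(x_n)$ with $\varphi_n(x_{n+1})=x_n$. The bonding maps are surjective, so $X$ is a non-degenerate continuum projecting onto every $S_n$. The group $G$ acts continuously on $X$, coordinate by coordinate, and fixes the point $\mathbf o=(o,o,\dots)$. The metric $d(x,y)=\sum_i2^{-i}e_i(x_i,y_i)$ on $X$ satisfies

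$$d(x,y)\le d_n(x_n,y_n)+2^{-n}. \tag{5}$$

*The space $X$ is a pseudo-arc.* By (i) and (5), the fibres of the map $x\mapsto\rho_n(x_{n+1})$ have diameter at most $2^{1-n}$. Thus $X$ is chainable. Let $A$ and $B$ be intersecting subcontinua of $X$. Applying (ii) to their projections in $S_{n+1}$, and then using (5), we see that $A$ and $B$ are $2^{1-n}$-nested for every $n$. One of the two alternatives holds for infinitely many $n$, so $A\subseteq B$ or $B\subseteq A$. By Theorem 2.2, $X$ is homeomorphic to $P$.

*The action is free away from $\mathbf o$.* If $x\ne\mathbf o$, then $d_n(x_n,o)>2^{-n}$ for all large $n$, by (5). By (iii), the stabilizer of $x$ lies in $V_{n+1}$ for all such $n$, and is therefore trivial.

*The action is proper away from $\mathbf o$.* The open sets $\{x:x_n\ne o\}$ increase with $n$ and cover $X\setminus\{\mathbf o\}$. A compact set $K\subseteq X\setminus\{\mathbf o\}$ lies in one of them, say the $n$th. Its projection to $S_n$ is compact and omits $o$, so it meets only finitely many legs. By (1), the elements $g$ with $gK\cap K\neq\emptyset$ lie in a compact set.

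*The homomorphism $G\to\mathrm{Homeo}(X)$ is a closed embedding.* It is continuous and injective. Given $n$, choose $x\in X$ such that $x_n$ is the tip $1\cdot U_n$ of the leg $U_n$. The homeomorphisms $\tau$ for which $\tau(x)_n$ has positive $U_n$-coordinate form an open neighbourhood of the identity, whose preimage in $G$ is exactly $U_n$. Since the $U_n$ form a base at the identity, the homomorphism is a topological embedding. Its image is locally compact, and hence closed. ∎

**Corollary 4.5.** *Every countable group, and every compact metrizable zero-dimensional group, acts faithfully on the pseudo-arc. Every neighbourhood of the identity in $\mathrm{Homeo}(P)$ contains a copy of each group of the latter kind.*

*Proof.* The first statement is a special case of Theorem 4.4, countable groups being given the discrete topology. For the second, embed $G^{\mathbb N}$, and note that every neighbourhood of its identity contains one of the factors. ∎

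## 5 The pre-pseudo-arc

We next ask how much of Theorem 4.4 survives if walks are required to be exact. Let $\mathbb L$ be the inverse limit of a sequence of sets $[k_n]$ under surjective adjacent functions, with projections $\psi_n\colon\mathbb L\to[k_n]$. Call $z,z'\in\mathbb L$ *neighbours* if $|\psi_n(z)-\psi_n(z')|\le1$ for all $n$. An *automorphism* of $\mathbb L$ is a homeomorphism preserving this relation in both directions.

The pre-pseudo-arc $\mathbb P$ of Irwin and Solecki [11] is such a limit. Identifying neighbours in $\mathbb P$ yields $P$, and $\mathrm{Aut}(\mathbb P)$ thereby becomes a dense subgroup of $\mathrm{Homeo}(P)$ [11, 17]. Nevertheless, it has no more finite symmetry than an arc.

**Theorem 5.1.** *Every compact group of automorphisms of $\mathbb L$ has at most two elements.*

*Proof.* Let $K$ be such a group. Every clopen set has a finite $K$-orbit, so $\mathbb L$ has arbitrarily fine finite clopen partitions whose cells are permuted by $K$. If $K$ had three distinct elements, they would induce distinct permutations of one such partition $\mathcal A$. It therefore suffices to show that $K$ induces at most two permutations of $\mathcal A$.

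For all large $n$, each fibre of $\psi_n$ lies in a single cell. Listing these cells in order gives a word $w_n$ of length $k_n$ over the alphabet $\mathcal A$. Fix one such $n$, and let $v$ be a primitive generator of $w_n$. Every cell occurs in $v$. The bonding maps show that $w_n$, and hence $v$, generates $w_m$ for all $m\ge n$.

Take $\sigma\in K$, and let it act on words letter by letter. For large $m\ge n$, we have $\psi_n\circ\sigma^{-1}=f\circ\psi_m$ for some surjection $f\colon[k_m]\to[k_n]$.

We claim that $f$ is adjacent. Under a surjective adjacent function, every pair of consecutive values is the image of a pair of consecutive arguments. Applying this to successive bonding maps, we find that every pair $i,i+1$ in $[k_m]$ is the image under $\psi_m$ of a pair of neighbours. As $\sigma^{-1}$ preserves neighbours, the claim follows.

If $z$ lies in the cell $A$, then $w_m$ has the letter $A$ in position $\psi_m(z)$, while $w_n$ has the letter $\sigma^{-1}A$ in position $f(\psi_m(z))$. Thus $w_m=(\sigma w_n)^f$. It follows that $v$ and $\sigma v$ are both primitive generators of $w_m$. By Theorem 2.1, $\sigma v$ is either $v$ or $v^{-1}$. Since every cell occurs in $v$, the word $\sigma v$ determines the permutation induced by $\sigma$. So there are at most two such permutations. ∎

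Poór and Solecki [17] proved that some homeomorphism of $P$ is not conjugate to any element of $\mathrm{Aut}(\mathbb P)$. By Theorem 5.1, this is true of every homeomorphism of finite order at least three.

## 6 Conclusions

Among second countable, locally compact groups, the only obstruction to acting faithfully on the pseudo-arc is the presence of a non-trivial connected subgroup. Solvability plays no role. Both of our theorems come from the generation of words. The uniqueness of primitive generators limits the exact symmetries of a chain to a reflection, whereas Zimin words provide arbitrary symmetry once a small error is allowed.

It is natural to ask what happens beyond local compactness. We used that hypothesis in Lemma 4.1, to find a finitely supported height function, and in Lemma 4.3, to make the bonding maps continuous. For the group $S_\infty$ of all permutations of a countably infinite set, the graph in Lemma 4.1 is complete as soon as $F$ has two elements, and the construction fails. We do not know whether $S_\infty$ embeds in $\mathrm{Homeo}(P)$.
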